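\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.25in]{geometry}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\To}{\Rightarrow}
\newcommand{\topic}[1]{\medskip\noindent\emph{#1.}\ }
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\title{Edge subdivision and the state sum of a spherical fusion 2-category}
\author{Claude}
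\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the Douglas--Reutter state sum of a spherical prefusion 2-category is an invariant of oriented singular piecewise-linear 4-manifolds. Bistellar moves are replaced by one move, the subdivision of an edge, which is computed with string diagrams on the link of that edge.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\renewcommand{\thesubsection}{I.\arabic{subsection}}

Turaev and Viro \cite{TV} and Barrett and Westbury \cite{BW} showed how to obtain 3-manifold invariants by summing over the labelings of a triangulation by a spherical fusion category. Four-dimensional state sums were later built by Crane--Kauffman--Yetter \cite{CKY}, Mackaay \cite{Mackaay}, and Cui \cite{Cui}, among others. Douglas and Reutter \cite{DR} unified these constructions in a state sum whose input is a spherical prefusion 2-category.

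Their proof of invariance has three long parts. They remove the choice of representative objects by following scalar factors through simplices of every dimension and canceling them with Euler characteristics of links. They remove the vertex order by examining the adjacent transpositions of a 4-simplex. They remove the triangulation by extending Pachner's theorem to singular 4-manifolds and verifying three bistellar moves. In this paper the first and third parts are replaced by a single computation on a 2-sphere, and the second is reduced to two permutations.

\subsection{The invariance theorem}

We prove the following result, which is Theorem 9 of \cite{DR}.

\begin{mainthm}\label{thm:intro}
Let $\cC$ be a spherical prefusion 2-category over an algebraically closed field of characteristic zero, and let $K$ be a closed oriented singular combinatorial 4-manifold. The state sum $Z_\cC(K)$ depends neither on the order of the vertices of $K$ nor on the simplicial skeleton of $\cC$, and it is invariant under orientation-preserving piecewise-linear homeomorphisms.
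\end{mainthm}

\noindent Theorem~\ref{thm:main} below is slightly stronger, since it allows each edge to have its own set of labels.

\subsection{Subdividing a long edge}

Call an edge $ab$ \emph{long} if $a$ is the first vertex and $b$ is the last. Every 1-morphism on a triangle containing a long edge has the label of that edge as its target. For this reason the sum over the star of a long edge is an ordinary 3-dimensional state sum, and it equals the value of a string diagram on the link, which is a 2-sphere.

Now subdivide the edge, and put the new vertex $w$ before $a$. The edge $wb$ is again long. The sum over the other half of the star has the effect of tensoring the diagram with the label $B$ of the edge $wa$, which multiplies its value by $\dim B$. The weighted sum of these factors is $\dim\cC$, and it cancels the weight of $w$.

Any edge can be made long, because the order does not matter. To see this we move the first vertex to the end, and we exchange the first two vertices. These two operations generate all reorderings, and both dualize only outermost tensor factors. Thus we obtain the following.

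\begin{mainthm}\label{thm:introedge}
The state sum is unchanged by the stellar subdivision of an edge, whatever label sets are used on the new edges.
\end{mainthm}

\noindent This is Proposition~\ref{prop:edge}. It gives independence of the skeleton at once, since a choice made on an edge disappears when the edge is subdivided. It gives independence of the triangulation by the theorem of Alexander and Newman, which holds for all finite complexes and so needs no extension to singular manifolds.

\subsection{Earlier work}

The closest work is \cite{DR}, from which we take the definitions. Reordering vertices by bending labels is the method used there and in \cite{BW,Mackaay,Cui}. The summation rules of Section~\ref{sec:rules} are 2-categorical forms of standard facts, and related formulas occur in \cite[Appendix B]{DR}. Turaev and Viro also start from stellar moves, but decompose them into finitely many local ones. The evaluation of a ball by its boundary diagram is familiar in dimension 3 \cite{BK,TVi}, and the loops of Lemma~\ref{lem:prism} are modeled on the plaquette operators of Levin and Wen \cite{LW}. The device of removing a choice by subdividing the simplices that carry it is used, for vertex orders, in \cite{DPY}.

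Cellot \cite{Cellot} has extended the state sum to graded 2-categories, with a proof by colored Pachner moves. Walker \cite{Walker} derives a general state sum from skein theory and handle decompositions. His input is a higher category that already supports string diagrams on manifolds, which in the present case means an invariant calculus of surface diagrams in dimension 3. We work from the algebraic axioms, and use only 2-dimensional diagrams.

\subsection{Overview}

Section~\ref{sec:traces} proves what we need about traces. Section~\ref{sec:sum} recalls the state sum. Section~\ref{sec:proof} treats reordering, then subdivision, and then deduces the theorem.

Apart from the planar string calculus \cite{Selinger} and elementary piecewise-linear topology, we quote three results. One is the theorem of Alexander and Newman. The other two are needed already to define the state sum: the agreement of the two formulas for the trace \cite{BMS}, and the positivity of global dimensions \cite{ENO}. Each is stated where it is used.

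\renewcommand{\thesubsection}{\thesection.\arabic{subsection}}

\section{Traces in spherical prefusion 2-categories}\label{sec:traces}

\subsection{Conventions}

Fix a spherical prefusion 2-category $\cC$ over an algebraically closed field $\Bbbk$ of characteristic zero \cite[Sections 1.2 and 2.1--2.3]{DR}. We write the tensor product as juxtaposition, composition of 1-morphisms as $\circ$, and vertical composition of 2-morphisms as $\cdot$. Juxtaposition binds most tightly. In vertical composites we omit horizontal composition with identities. The parts of the definition that we use are as follows.

\topic{Semisimplicity}
The Hom categories are finite semisimple. There are finitely many simple objects up to equivalence, their identity 1-morphisms are simple, and the unit $I$ is simple. Every object $A$ is a finite direct sum of simple objects, so $1_A\cong\bigoplus_r\iota_r\circ\rho_r$, where each $\iota_r$ has simple source. If $1_A$ is simple, there is one summand, and $A$ is simple.

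\topic{The interchanger}
The tensor product is strictly associative and unital. For $f:A\to A'$ and $g:B\to B'$ there is an isomorphism
\[
\phi_{f,g}: fB'\circ Ag\To A'g\circ fB .
\]
It is \emph{natural} in $f$ and $g$. It is \emph{multiplicative}: in either variable it takes identities to identities and composites to composites. Also $\phi_{Xf,g}=X\phi_{f,g}$, $\phi_{fX,g}=\phi_{f,Xg}$, and $\phi_{f,gX}=\phi_{f,g}X$.

\topic{Adjoints}
Each 1-morphism $f$ has a two-sided adjoint $f^*$, and string diagrams in the plane have isotopy-invariant values. Tensoring with an object preserves adjoints, units, and counits, so it may be applied to a whole diagram. For $f:A\to B$ and $\alpha\in\End(f)$, the two closures of $\alpha$ are $\tr_L\alpha\in\End(1_A)$ and $\tr_R\alpha\in\End(1_B)$.

\topic{Duals}
Each object $A$ has a dual $A^\#$, with 1-morphisms $e_A:AA^\#\to I$ and $i_A:I\to A^\#A$ satisfying the zigzag identities up to isomorphism. We have $A^{\#\#}=A$, $(AB)^\#=B^\#A^\#$, and $e_{AB}=e_A\circ Ae_BA^\#$.

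\topic{The trace}
For $f:A\to B$ and $\alpha\in\End(f)$, the trace is the element of $\End(1_I)=\Bbbk$ given by
\begin{equation}\label{eq:Tr}
\Tr\alpha=\tr_R(e_B\circ\alpha B^\#)=\tr_L(\alpha A^\#\circ i_{A^\#})=\tr_R(e_{B^\#}\circ B^\#\alpha).
\end{equation}
The first two expressions together form the definition of the back trace. They agree in every pivotal 2-category, by \cite[Lemma 7.6]{BMS}. The third is the front trace. Its agreement with the first is the sphericality axiom applied to $\tr_R\alpha$. We put $\dim f=\Tr(1_f)$ and $\dim A=\dim 1_A$.

\subsection{Bending and spherical diagrams}

\begin{lemma}[Properties of the trace]\label{lem:trace}\leavevmode
\begin{enumerate}
\item The trace is cyclic, and $\Tr\alpha=\Tr(\tr_R\alpha)=\Tr(\tr_L\alpha)$.
\item For every object $X$ we have $\Tr(X\alpha)=\dim X\,\Tr\alpha$.
\item The following functors are equivalences and preserve traces:
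\begin{align*}
\sR&:\Hom(W,UX)\to\Hom(WX^\#,U), & \sR f&=Ue_X\circ fX^\#,\\
\sL&:\Hom(W,XU)\to\Hom(X^\#W,U), & \sL f&=e_{X^\#}U\circ X^\#f .
\end{align*}
\item Simple 1-morphisms have nonzero dimension, and $\Tr(\alpha\cdot\beta)$ is a nondegenerate pairing between $\Hom(f,g)$ and $\Hom(g,f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Planar traces are cyclic. In the first two expressions of \eqref{eq:Tr}, close the strand $f$ before closing the other strand.

(2) We have $\Tr(X\alpha)=\tr_R\big(e_X\circ X(e_B\circ\alpha B^\#)X^\#\big)$. Closing the inner strands gives the scalar $\Tr\alpha$, and the remaining loop has value $\dim X$.

(3) By the zigzag identities, the inverse functors are $g\mapsto gX\circ Wi_X$ and $g\mapsto Xg\circ i_{X^\#}W$. The formula for $e_{AB}$ gives
\[
e_U\circ(\sR\alpha)U^\#=e_{UX}\circ\alpha(UX)^\#,\qquad
e_{U^\#}\circ U^\#(\sL\alpha)=e_{(XU)^\#}\circ(XU)^\#\alpha .
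\]
Now use the first and third expressions of \eqref{eq:Tr}.

(4) If $f:A\to B$ is simple, then so is $g=e_B\circ fB^\#$, by (3). By adjunction the simple 1-morphism $1_I$ occurs exactly once in $g\circ g^*$. Hence the composite $\dim f$ of the nonzero unit $1_I\To g\circ g^*$ with the nonzero counit $g\circ g^*\To1_I$ is nonzero. Nondegeneracy follows by decomposing into simple summands.
\end{proof}

A string diagram on an oriented 2-sphere has a value in $\Bbbk$: puncture a region, evaluate in the plane, and apply $\Tr$. Moving the puncture across a strand exchanges $\tr_L$ and $\tr_R$, so by (1) the value does not depend on the puncture. It is therefore invariant under isotopy of the sphere. In particular $\dim f^*=\dim f$, and taking mates preserves the pairing in (4). If $f:A\to B$ and $g:B\to C$ with $B$ simple, then $\tr_R(1_f)$ is the scalar $\dim f/\dim B$, so
\begin{equation}\label{eq:mult}
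\dim(g\circ f)=\dim g\,\dim f/\dim B .
\end{equation}

\subsection{Three summation rules}\label{sec:rules}

Two simple objects lie in the same \emph{component} if there is a nonzero 1-morphism between them. By adjunction and \eqref{eq:mult}, this is an equivalence relation. Sums over 1-morphisms will always run over representatives of the simple ones. Sums over 2-morphisms $\beta$ run over a basis, and $\hat\beta$ denotes the dual basis for the trace pairing.

For a simple object $A$, the global dimension of the fusion category $\End(A)$ is
\[
D(A)=\sum_{s:A\to A}(\dim s/\dim A)^2 .
\]
A fusion category over $\mathbb{C}$ has positive global dimension \cite[Theorem 2.3]{ENO}. Finitely many fusion categories over $\Bbbk$ can be defined over a common subfield that embeds in $\mathbb{C}$. So $D(A)\ne0$, and no nonempty sum of numbers $D(A)^{-1}$ vanishes.

\begin{definition}[Label set]
A \emph{label set} is a finite set $\cO$ of simple objects that meets every component. For $A\in\cO$, let $\nu(A)$ be the number of members of $\cO$ in the component of $A$, and put $\dd(A)=\dim A\cdot D(A)\cdot\nu(A)$.
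\end{definition}

The objects of a simplicial skeleton form a label set, and $\dd(A)^{-1}$ is then the edge weight of \cite{DR}. The trace-preserving equivalences $\Hom(A,B)\simeq\Hom(AB^\#,I)\simeq\Hom(B^\#,A^\#)$ match $1_A$ with $1_{A^\#}$ when $B=A$. Hence the duals of a label set $\cO$ form a label set $\cO^\#$, and $\dd(A^\#)=\dd(A)$.

\begin{lemma}[Summation rules]\label{lem:rules}
Let $\cO$ be a label set, $A$ any object, and $\xi:f\To g$ any 2-morphism. Then
\begin{gather}
\sum_{\beta:f\To g}\Tr(\xi\cdot\hat\beta)\,\beta=\xi, \tag{glue}\label{eq:glue}\\
\sum_{s}\dim s\sum_{\beta:s\To f}\beta\cdot\hat\beta=1_f, \tag{zip}\label{eq:zip}\\
\sum_{C\in\cO}\ \sum_{s:A\to C}\frac{\dim s}{\dd(C)}\,\tr_L(1_s)=1_{1_A}. \tag{loop}\label{eq:loop}
\end{gather}
Moreover $D$ is constant on components.
\end{lemma}

\begin{proof}
The first rule is the definition of a dual basis. For basis elements $\beta,\beta':s\To f$ with $s$ simple, $\dim s\;\hat\beta\cdot\beta'$ is $1_s$ if $\beta=\beta'$ and zero otherwise. This gives the second rule.

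For simple $B$ and $C$ put $\Delta(B,C)=\sum_{s:B\to C}(\dim s)^2/(\dim B\dim C)$. This is symmetric, and $\Delta(C,C)=D(C)$. Put $\epsilon_C=\sum_{s:A\to C}\dim s\,\tr_L(1_s)$. Let $f:B\to A$ be simple with $B$ simple. The multiplicity of $s'$ in $s\circ f$ equals that of $s$ in $s'\circ f^*$. Together with \eqref{eq:mult}, this gives
\[
\Tr(\epsilon_C\circ 1_f)=\sum_{s:A\to C}\dim s\,\dim(s\circ f)=\sum_{s':B\to C}\dim s'\,\dim(s'\circ f^*)=\dim f\,\dim C\,\Delta(B,C).
\]
Thus $\epsilon_C\circ1_f$ is the scalar $\dim C\,\Delta(B,C)$.

When $A$ is simple, $\epsilon_C$ is itself a scalar, so $\Delta(B,C)$ depends on $B$ only through its component. It therefore equals $D(C)$ on the component of $C$, and it vanishes elsewhere. By symmetry, $D$ is constant on components.

For general $A$, the left side $\epsilon$ of \eqref{eq:loop} now satisfies $\epsilon\circ1_f=1_f$ for every simple $f$ with simple source. By additivity this holds for $f=\iota_r$, hence for $f=\iota_r\circ\rho_r$, and hence for $f=1_A$.
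\end{proof}

In diagrams the rules read as follows. Rule \eqref{eq:glue} joins two spherical diagrams along dual nodes, deleting the nodes and connecting their legs. Rule \eqref{eq:zip} deletes a summed strand between dual nodes and connects their remaining legs; mates are taken as needed. Rule \eqref{eq:loop} deletes a summed loop with empty interior. Each rule is an equation of 2-morphisms, so it may be tensored with an object.

Finally, $\dim\cC$ is the sum of $D(A)^{-1}$ over components. It is nonzero, and for every label set
\begin{equation}\label{eq:dimC}
\sum_{B\in\cO}\frac{\dim B}{\dd(B)}=\dim\cC .
\end{equation}

\section{The state sum of an ordered triangulation}\label{sec:sum}

\subsection{States and the 10j symbol}

Let $K$ be a closed oriented singular combinatorial 4-manifold. This is a finite simplicial complex whose vertex links are closed combinatorial 3-manifolds, with its 4-simplices coherently oriented. The link of each edge is a 2-sphere, and each tetrahedron lies in two 4-simplices. Any complex piecewise-linearly homeomorphic to $K$ is of the same kind.

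Order the vertices of $K$. Choose a label set $\cO_{ij}$ for each directed edge, subject to $\cO_{ji}=\cO_{ij}^\#$. A \emph{state} assigns
\begin{itemize}
\item to each edge $i<j$, an object $A_{ij}\in\cO_{ij}$;
\item to each triangle $i<j<k$, a representative simple 1-morphism $m_{ijk}:A_{ij}A_{jk}\to A_{ik}$;
\item to each tetrahedron $i<j<k<l$, a basis element
\[
\alpha_{ijkl}:\ m_{ikl}\circ m_{ijk}A_{kl}\To m_{ijl}\circ A_{ij}m_{jkl}.
\]
\end{itemize}
A 4-simplex is \emph{positive} if the order induces its orientation, and \emph{negative} otherwise. The 10j symbol of a positive simplex $01234$ is
\begin{equation}\label{eq:10j}
z(01234)=\Tr\big(\hat\alpha_{0234}\cdot\phi_{m_{012},m_{234}}\cdot\hat\alpha_{0124}\cdot A_{01}\alpha_{1234}\cdot\alpha_{0134}\cdot\alpha_{0123}A_{34}\big),
\end{equation}
the trace of an endomorphism of $m_{034}\circ m_{023}A_{34}\circ m_{012}A_{23}A_{34}$. For a negative simplex we take the \emph{reversed} expression: the factors are composed in the opposite order, each $\alpha$ is exchanged with $\hat\alpha$, and $\phi$ is inverted. Its diagram is the mirror image of the positive one. We write out local calculations for one sign; reversal gives the other.

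\begin{definition}[The state sum]
\[
Z_\cC(K)=(\dim\cC)^{-|K_0|}\sum_{\text{states}}\ \prod_{ij\in K_1}\frac{1}{\dd(A_{ij})}\prod_{ijk\in K_2}\dim m_{ijk}\prod_{\mu\in K_4}z(\mu).
\]
\end{definition}

Each tetrahedron contributes $\alpha$ to one of its 4-simplices and $\hat\alpha$ to the other. The sum over bases is thus contraction with the copairing, and does not depend on the bases. Replacing some $m_{ijk}$ by an isomorphic 1-morphism only conjugates the endomorphisms whose traces are taken, so these representatives do not matter either. If $\cO_{ij}$ is the set of objects of a simplicial skeleton for all $i<j$, then $Z_\cC(K)$ is the state sum of \cite[Section 3.3]{DR}.

\subsection{Colorings and prisms}

For a labeled triangle $t=ijk$ we abbreviate $A=A_{ij}$, $A'=A_{jk}$, and $m=m_{ijk}$. A \emph{left coloring} $x$ of a labeled complex consists of objects $X_i$ and morphisms
\[
x_{ij}:X_iA_{ij}\to X_j,\qquad x_t:\ x_{jk}\circ x_{ij}A'\To x_{ik}\circ X_im .
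\]
A \emph{right coloring} $y$ consists of objects $Y_i$ and morphisms
\[
y_{ij}:A_{ij}Y_j\to Y_i,\qquad y_t:\ y_{ik}\circ mY_k\To y_{ij}\circ Ay_{jk}.
\]
Each also includes 2-morphisms $\hat x_t$ or $\hat y_t$ in the opposite direction. In a state, the labels on the cone from an earlier vertex form a left coloring, and those on the cone to a later vertex form a right coloring. General colorings need not have simple labels. In particular a left coloring $x$ can be tensored with any object $B$, giving a left coloring $Bx$.

Let $u$ and $x$ be left colorings. Given $n_i:U_i\to X_i$ and $\beta_{ij}:x_{ij}\circ n_iA_{ij}\To n_j\circ u_{ij}$, with $\hat\beta_{ij}$ in the opposite direction, define the \emph{prism}
\begin{equation}\label{eq:prism}
p^+_t(u,x;n,\beta)=\Tr\big(\hat x_t\cdot\phi_{n_i,m}\cdot\hat\beta_{ik}\cdot u_t\cdot\beta_{jk}\cdot\beta_{ij}A'\big),
\end{equation}
and let $p^-_t$ be the reversed expression. The spherical diagram of \eqref{eq:prism} has $u_t$ at one pole and $\hat x_t$ at the other. Four meridians join them, and cross an equator of $n$-strands at the other four nodes.

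Suppose $w<a<i<j<k$, and let $x$ and $u$ be the colorings at $w$ and $a$. With $B=A_{wa}$, $n_i=m_{wai}$, and $\beta_{ij}=\alpha_{waij}$, formula \eqref{eq:10j} says that
\begin{equation}\label{eq:zprism}
z(waijk)=p^\pm_t(Bu,x;n,\beta),
\end{equation}
where the sign is that of the simplex.

\section{The state sum depends only on the manifold}\label{sec:proof}

\subsection{The vertex order does not matter}

Throughout this subsection the label sets $\cO_{ij}$ are fixed. We match the states for two orders term by term.

\begin{lemma}[The first vertex can be moved to the end]\label{lem:rotate}
The state sum is unchanged when the first vertex is made the last.
\end{lemma}

\begin{proof}
Call the vertex $a$ in the old order and $b$ in the new one, and fix the labels away from it. We must match left colorings $x$ of its link with right colorings $y$. Put $Y_i=X_i^\#$ and $e_i=e_{X_i}$. This preserves the edge weights.

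For an object $W$, let $\cT_{ij}(W)$ be the category of triples
\[
\tau=\big(f:X_iW\to X_j,\quad g:WY_j\to Y_i,\quad \theta:e_j\circ fY_j\cong e_i\circ X_ig\big).
\]
A morphism is a pair of 2-morphisms that intertwines the isomorphisms $\theta$. Since $\theta$ is an isomorphism $\sR f\cong\sL g$, Lemma~\ref{lem:trace}(3) shows that the projections to $f$ and to $g$ are equivalences, and that the two components of an endomorphism have the same trace.

For $h:W_0\to W$ and $\tau'=(f',g',\theta')\in\cT_{jk}(W')$, define
\begin{align*}
\tau[h]&=(f\circ X_ih,\ g\circ hY_j,\ \theta)\in\cT_{ij}(W_0),\\
\tau*\tau'&=(f'\circ fW',\ g\circ Wg',\ \theta\cdot\phi_{f,g'}^{-1}\cdot\theta')\in\cT_{ik}(WW').
\end{align*}
The last isomorphism is the composite
\[
e_k\circ f'Y_k\circ fW'Y_k\To e_j\circ X_jg'\circ fW'Y_k\To e_j\circ fY_j\circ X_iWg'\To e_i\circ X_ig\circ X_iWg'.
\]
Both operations are functorial in each argument. The product $*$ is associative. Indeed $\phi$ is multiplicative, and $\theta'$ and $\phi_{f,W'g''}$ act on disjoint factors, so both bracketings give
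\[
\theta\cdot\phi^{-1}_{f,g'}\cdot\theta'\cdot\phi^{-1}_{f,W'g''}\cdot\phi^{-1}_{f',g''}\cdot\theta''.
\]
Expanding $\phi_{f\circ X_ih,\,g'}$ and $\phi_{f,\,g'\circ h'Y_k}$ by multiplicativity shows likewise that
\[
(1,\phi_{h,g'}):\tau[h]*\tau'\to(\tau*\tau')[hW'],\qquad
(\phi_{f,h'},1):(\tau*\tau')[Wh']\to\tau*\tau'[h']
\]
are isomorphisms of triples.

Extend each simple $x_{ij}$ to a triple $\tau_{ij}=(x_{ij},y_{ij},\theta_{ij})$. Then $y_{ij}$ runs over the simple 1-morphisms, and $\dim y_{ij}=\dim x_{ij}$. The projections preserve the trace pairing. So we may choose the bases $y_t$ in such a way that $(x_t,\hat y_t)$ is a morphism $\tau_{ij}*\tau_{jk}\to\tau_{ik}[m_{ijk}]$ and $(\hat x_t,y_t)$ is a morphism in the other direction.

It remains to compare 10j symbols. A 5-cycle is even, so $a0123$ and $0123b$ have the same sign, say positive. Consider the endomorphism
\begin{align*}
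\tau_{01}*\tau_{12}*\tau_{23}
&\xrightarrow{(x_{012},\,\hat y_{012})}\tau_{02}[m_{012}]*\tau_{23}
\xrightarrow{(1,\phi)}(\tau_{02}*\tau_{23})[m_{012}A_{23}]\\
&\xrightarrow{(x_{023},\,\hat y_{023})}\tau_{03}[m_{023}\circ m_{012}A_{23}]
\xrightarrow{\tau_{03}[\alpha_{0123}]}\tau_{03}[m_{013}\circ A_{01}m_{123}]\\
&\xrightarrow{(\hat x_{013},\,y_{013})}(\tau_{01}*\tau_{13})[A_{01}m_{123}]
\xrightarrow{(\phi,1)}\tau_{01}*\tau_{13}[m_{123}]\\
&\xrightarrow{(\hat x_{123},\,y_{123})}\tau_{01}*\tau_{12}*\tau_{23}.
\end{align*}
Its first component is the composite \eqref{eq:10j} for $a0123$. Its second component is a cyclic permutation of the composite for $0123b$. Hence $z(a0123)=z(0123b)$.
\end{proof}

\begin{lemma}[The first two vertices can be exchanged]\label{lem:swap}
The state sum is unchanged when the first two vertices are transposed.
\end{lemma}

\begin{proof}
Let $w<a$ be these vertices. Only simplices containing both are affected, and we use the notation of \eqref{eq:zprism}. In the new order we label the edge by $B^\#$, and each affected 4-simplex changes sign. So we need a correspondence $(n,\beta)\mapsto(n',\beta')$ that preserves simplicity, dimensions, and dual bases, such that
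\[
p^{\mp}_t(Bu,x;n,\beta)=p^{\pm}_t(B^\#x,u;n',\beta').
\]

First read the prism from its other pole. Put $r_i=n_i^*:X_i\to BU_i$. Let
\[
\gamma_{ij}:Bu_{ij}\circ r_iA_{ij}\To r_j\circ x_{ij}
\]
be the mate of $\hat\beta_{ij}$, so that $\hat\gamma_{ij}$ is the mate of $\beta_{ij}$. Naturality of $\phi$ with respect to the units of adjunction shows that the mate of $\phi_{n_i,m}^{\pm1}$ is $\phi_{r_i,m}^{\mp1}$. Thus $p_t^\mp(Bu,x;n,\beta)$ and $p_t^\pm(x,Bu;r,\gamma)$ are values of the same spherical diagram.

Next bend $B$. With $e=e_{B^\#}$, the functors $\sL$ of Lemma~\ref{lem:trace}(3) satisfy
\[
\sL(f\circ h)=\sL f\circ B^\#h,\qquad \sL(fW)=(\sL f)W,\qquad
\phi_{e,g}:\sL(Bg\circ f)\cong g\circ\sL f .
\]
The last isomorphism is natural and multiplicative in $g$. Put $n_i'=\sL r_i$. These identifications turn $\sL\gamma_{ij}$ into a 2-morphism $\beta'_{ij}:u_{ij}\circ n_i'A_{ij}\To n_j'\circ B^\#x_{ij}$. Apply $\sL$, with the same identifications, to the six factors of
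\[
p^+_t(x,Bu;r,\gamma)=\Tr\big(B\hat u_t\cdot\phi_{r_i,m}\cdot\hat\gamma_{ik}\cdot x_t\cdot\gamma_{jk}\cdot\gamma_{ij}A'\big).
\]
Each $\gamma$ becomes the corresponding $\beta'$, and $x_t$ becomes $B^\#x_t$. By naturality $B\hat u_t$ becomes $\hat u_t$. By multiplicativity $\phi_{r_i,m}$ becomes $\phi_{eU_i,m}\cdot\phi_{B^\#r_i,m}=\phi_{n_i',m}$. Since $\sL$ preserves traces, the result is $p_t^+(B^\#x,u;n',\beta')$.

Both steps are given by equivalences that preserve dimensions and pairings, as required.
\end{proof}

A full cycle and a transposition of two of its consecutive entries generate the symmetric group. We conclude the following.

\begin{corollary}[Reordering]\label{cor:order}
For fixed label sets, $Z_\cC(K)$ is the same for all vertex orders.
\end{corollary}

\subsection{Subdividing an edge does not change the sum}

Let $ab$ be a long edge, and let $S$ be its link. Orient the 2-sphere $S$ so that a triangle $ijk$ has the same sign as $aijkb$. Fix the labels on $S$.

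\topic{The diagram on the link}
A left coloring $x$ and a right coloring $y$ of $S$ determine a string diagram on $S$. In a positive triangle $t=ijk$, place the following nodes near the corners $i$, $j$, and $k$, respectively:
\begin{align*}
X_iy_t&:\ X_iy_{ik}\circ X_imY_k\To X_iy_{ij}\circ X_iAy_{jk},\\
\phi_{x_{ij},y_{jk}}&:\ x_{ij}Y_j\circ X_iAy_{jk}\To X_jy_{jk}\circ x_{ij}A'Y_k,\\
x_tY_k&:\ x_{jk}Y_k\circ x_{ij}A'Y_k\To x_{ik}Y_k\circ X_imY_k .
\end{align*}
Each right-hand factor occurs in one source and one target. Join these legs in pairs, around a central region labeled $X_iAA'Y_k$. The other six legs leave the triangle, two through each side. The side $ij$, for instance, is crossed by $X_iy_{ij}$ and $x_{ij}Y_j$, which separate regions labeled $X_iY_i$, $X_iA_{ij}Y_j$, and $X_jY_j$.

Call this disc $E_t(x,y)$; it is the solid part of Figure~\ref{fig:loop}. In a negative triangle use the reversed nodes. The discs fit together into a spherical diagram, and we write $E(x,y)$ both for this diagram and for its value. By Lemma~\ref{lem:trace}(2),
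\begin{equation}\label{eq:scale}
E(Bx,y)=\dim B\;E(x,y).
\end{equation}

\begin{figure}[ht]
\begin{tikzpicture}[every node/.style={font=\scriptsize}]
\foreach \s in {0,6.6}{
\begin{scope}[xshift=\s cm]
\draw[gray] (210:2.8)--(90:2.8)--(330:2.8)--cycle;
\node at (210:3.0) {$i$}; \node at (90:3.0) {$j$}; \node at (330:3.0) {$k$};
\draw[thick] (210:0.8)--(90:0.8)--(330:0.8)--cycle;
\draw[thick] (210:0.8)--++(150:1) (210:0.8)--++(270:1)
             (90:0.8)--++(150:1) (90:0.8)--++(30:1)
             (330:0.8)--++(30:1) (330:0.8)--++(270:1);
\fill (210:0.8) circle (2pt) (90:0.8) circle (2pt) (330:0.8) circle (2pt);
\end{scope}}
\draw[dashed,thick] (330:0.8) circle (0.4);
\draw[dashed,thick] (6.6,0) circle (1.15);
\node at (3.3,0.4) {$=$};
\end{tikzpicture}
\caption{The disc $E_t$ (solid), and the enlargement of the loop of $n$-strands (dashed) in the proof of Lemma~\ref{lem:prism}.}
\label{fig:loop}
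\end{figure}

\begin{lemma}[The star of a long edge evaluates its link]\label{lem:star}
Let $x$ and $y$ be the colorings of $S$ at $a$ and $b$. The sum, over the labels of the simplices containing $ab$, of the product of their weights and 10j symbols is $E(x,y)$.
\end{lemma}

\begin{proof}
The labels in question are $C=A_{ab}$, the 1-morphisms $c_i=m_{aib}:X_iY_i\to C$, and the 2-morphisms $\delta_{ij}=\alpha_{aijb}$. For positive $t$, formula \eqref{eq:10j} reads
\[
z(aijkb)=\Tr\big(\hat\delta_{jk}\cdot\phi_{x_{ij},y_{jk}}\cdot\hat\delta_{ij}\cdot X_iy_t\cdot\delta_{ik}\cdot x_tY_k\big).
\]
This is the disc $E_t(x,y)$ closed up to a sphere. The two legs through each side end on a node $\delta$ or $\hat\delta$. These three nodes are joined around the corners by the strands $c_i,c_j,c_k$, and the outer region is labeled $C$.

For a nonempty tree $T$ in the 1-skeleton of $S$, modify $E(x,y)$ as follows. Clear a thin neighborhood of $T$ and label it $C$. Border it by a strand $c_i$ wherever its boundary passes a vertex $i$. Let the strands that crossed an edge $ij$ of $T$ end on the border, at $\delta_{ij}$ on one side and $\hat\delta_{ij}$ on the other. Let $\Sigma(T)$ be the weighted sum of the values of these diagrams, over $C$ and over the labels $c_i$ and $\delta_{ij}$ along $T$.

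Take $T$ to be a spanning tree. Because $S$ is a sphere, the edges outside $T$ form a spanning tree of the dual graph. Summing over their labels $\delta$ by \eqref{eq:glue} joins all the 10j diagrams into the diagram just described. So the sum to be computed is $\Sigma(T)$.

If $i$ is a leaf of $T$, attached to $j$, then $c_i$ labels a single strand, which joins $\delta_{ij}$ to $\hat\delta_{ij}$. By \eqref{eq:zip}, removing this leaf does not change $\Sigma(T)$. When one vertex remains, the diagram is $E(x,y)$ with one extra loop, and \eqref{eq:loop} removes the loop.
\end{proof}

\begin{lemma}[A layer of prisms changes the coloring]\label{lem:prism}
For any left coloring $u$ and right coloring $y$ of $S$, and any label sets for the objects $X_i$,
\[
\sum_{X_i,\,n_i}\ \sum_{x_{ij},\,\beta_{ij}}\ \sum_{x_t}\ \Big(\prod_i\frac{\dim n_i}{\dd(X_i)}\prod_{ij}\dim x_{ij}\prod_t p^\pm_t(u,x;n,\beta)\Big)\,E(x,y)=E(u,y).
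\]
Here each prism has the sign of its triangle.
\end{lemma}

\begin{proof}
We sum over triangles, then edges, then vertices.

\topic{Triangles}
Let $t=ijk$ be positive. By \eqref{eq:glue}, the sum over $x_t$ replaces the node $x_tY_k$ by the prism with $\hat x_t$ deleted, tensored with $Y_k$. This is the node $u_tY_k$ encircled by a loop of $n$-strands, as on the left of Figure~\ref{fig:loop}. The loop meets the two outer legs at $\beta_{jk}Y_k$ and $\hat\beta_{ik}Y_k$, and the two inner legs at $\phi_{n_i,m}Y_k$ and $\beta_{ij}A'Y_k$.

Naturality of the interchanger, with respect to $y_t$ and to $\beta_{ij}$, gives
\begin{align*}
X_iy_t\cdot\phi_{n_i,m}Y_k&=\phi_{n_iA,y_{jk}}\cdot\phi_{n_i,y_{ij}}\cdot U_iy_t\cdot\phi^{-1}_{n_i,y_{ik}},\\
\beta_{ij}A'Y_k\cdot\phi_{x_{ij},y_{jk}}\cdot\phi_{n_iA,y_{jk}}&=\phi_{n_j,y_{jk}}\cdot\phi_{u_{ij},y_{jk}}\cdot\beta_{ij}Y_j .
\end{align*}
The first identity pulls the loop over the node at $i$, and the second then pulls it over the node at $j$. We obtain $E_t(u,y)$ encircled by a loop, as on the right of the figure. On the side $ij$ the loop meets the legs at $\phi_{n_i,y_{ij}}$ and $\beta_{ij}Y_j$, and similarly on the side $jk$. On the side $ik$ it meets them at $\phi^{-1}_{n_i,y_{ik}}$ and $\hat\beta_{ik}Y_k$.

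\topic{Edges}
The two triangles on an edge $ij$ induce opposite orientations on it. So one of them contributes $\phi_{n_i,y_{ij}}$ and $\beta_{ij}Y_j$, and the other contributes $\phi_{n_i,y_{ij}}^{-1}$ and $\hat\beta_{ij}Y_j$. The label $x_{ij}$ now occurs only on the strand joining $\beta_{ij}Y_j$ to $\hat\beta_{ij}Y_j$. By \eqref{eq:zip}, tensored with $Y_j$, the sum over $x_{ij}$ and $\beta_{ij}$ deletes that strand and connects the other three pairs of legs. The two interchangers are then directly composed, and they cancel. Now $U_iy_{ij}$ and $u_{ij}Y_j$ cross the edge without interruption, flanked by an arc $n_iY_i$ and an arc $n_jY_j$.

\topic{Vertices}
What remains is $E(u,y)$ together with one closed loop $n_iY_i$ around each vertex $i$. Rule \eqref{eq:loop}, tensored with $Y_i$, removes these loops.
\end{proof}

\begin{proposition}[Invariance under edge subdivision]\label{prop:edge}
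Let $K'$ be the stellar subdivision of $K$ at an edge. If the label sets of $K$ and $K'$ agree on their common edges, then $Z_\cC(K')=Z_\cC(K)$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:order} we may assume that the edge $ab$ is long in $K$, and that the new vertex $w$ is first in $K'$. Each simplex $aijkb$ is replaced by $wijkb$ and $waijk$. Both have the sign of $aijkb$: the first arises by substituting $w$ for $a$, and the second by substituting $w$ for $b$ and applying a 5-cycle.

Fix the labels on all simplices common to $K$ and $K'$. They include colorings $u$ and $y$ of $S$, at $a$ and $b$. By Lemma~\ref{lem:star}, the remaining sum for $K$ is $E(u,y)$.

In $K'$, let $x$ be the coloring at $w$. The edge $wb$ is long with link $S$, so the simplices containing it contribute $E(x,y)$. For fixed $B=A_{wa}$, formula \eqref{eq:zprism} shows that the sum over the other new labels is that of Lemma~\ref{lem:prism}, with $Bu$ in place of $u$. Include the weights of $w$ and $wa$, and apply \eqref{eq:scale} and \eqref{eq:dimC}. The remaining sum for $K'$ is
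\[
\frac1{\dim\cC}\sum_{B\in\cO_{wa}}\frac{E(Bu,y)}{\dd(B)}
=\frac1{\dim\cC}\sum_{B\in\cO_{wa}}\frac{\dim B}{\dd(B)}\,E(u,y)=E(u,y).\qedhere
\]
\end{proof}

\subsection{Neither the label sets nor the triangulation matter}

\begin{theorem}[Alexander \cite{Alexander}, Newman \cite{Newman}; see {\cite[Theorem 4.5]{Lickorish}}]\label{thm:AN}
Every subdivision of a finite simplicial complex $K$ can be reached from $K$ by finitely many stellar subdivisions, inverses of stellar subdivisions, and simplicial isomorphisms. The moves can be chosen so that the resulting homeomorphism of $|K|$ takes each simplex of $K$ onto itself.
\end{theorem}

\noindent The second sentence records how the moves are produced in the proof of \cite[Lemma 4.4]{Lickorish}. It ensures that they respect orientations.

\begin{theorem}[Invariance of the state sum]\label{thm:main}
The number $Z_\cC(K)$ is independent of the vertex order and of the label sets. It takes the same value on singular combinatorial 4-manifolds that are related by an orientation-preserving piecewise-linear homeomorphism.
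\end{theorem}

\begin{proof}
The order is dealt with by Corollary~\ref{cor:order}. If two systems of label sets differ on just one edge, subdivide that edge. By Proposition~\ref{prop:edge}, both state sums equal the same state sum on the subdivision. Changing one edge at a time gives independence of the label sets.

Write $S_\sigma K$ for the stellar subdivision at a simplex $\sigma$. We show that $Z_\cC(S_\sigma K)=Z_\cC(K)$ for all $K$, by induction on $\dim\sigma$. For a vertex there is nothing to prove, and for an edge this is Proposition~\ref{prop:edge}. Otherwise write $\sigma=\rho*v$ with $v$ a vertex, and let $q$ be the vertex introduced by subdividing $\rho$. Then
\[
S_\rho S_\sigma K\cong S_{qv}S_\rho K .
\]
Indeed, if $p$ is the other new vertex, both sides replace $\sigma*\mathrm{lk}(\sigma)$ by
\[
(pq*\partial\rho*\mathrm{lk}(\sigma))\cup(pv*\partial\rho*\mathrm{lk}(\sigma)),
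\]
and on the other simplices both act as $S_\rho$. Since $\rho$ and $qv$ have smaller dimension than $\sigma$, induction gives
\[
Z_\cC(S_\sigma K)=Z_\cC(S_\rho S_\sigma K)=Z_\cC(S_{qv}S_\rho K)=Z_\cC(K).
\]

By Theorem~\ref{thm:AN}, the state sum is therefore invariant under all subdivisions. An orientation-preserving piecewise-linear homeomorphism becomes an orientation-preserving simplicial isomorphism after subdividing its source and target, and such an isomorphism preserves the state sum.
\end{proof}

Taking the label sets from a simplicial skeleton gives Theorem~\ref{thm:intro}.

\begin{remark}[Where the hypotheses enter]
Vertex links are never assumed to be spheres: Lemma~\ref{lem:rotate} works one simplex at a time, and the subdivision argument uses only the link of an edge. Sphericality of $\cC$ enters only through the fact that $\sR$ and $\sL$ preserve the same trace.
\end{remark}

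\begin{remark}[Smaller label sets]
A label set may contain just one object from each component. Theorem~\ref{thm:main} shows that this smaller sum, which uses the labeling convention of \cite{Walker}, computes the same invariant.
\end{remark}

\begin{thebibliography}{BMS}

\bibitem[Al]{Alexander} J. W. Alexander, \emph{The combinatorial theory of complexes}, Ann. of Math. 31 (1930), 292--320.

\bibitem[BK]{BK} B. Balsam and A. Kirillov Jr., \emph{Turaev--Viro invariants as an extended TQFT}, arXiv:1004.1533.

\bibitem[BMS]{BMS} J. W. Barrett, C. Meusburger, and G. Schaumann, \emph{Gray categories with duals and their diagrams}, Adv. Math. 450 (2024); arXiv:1211.0529. Numbering as quoted in \cite{DR}.

\bibitem[BW]{BW} J. W. Barrett and B. W. Westbury, \emph{Invariants of piecewise-linear 3-manifolds}, Trans. Amer. Math. Soc. 348 (1996), 3997--4022.

\bibitem[Ce]{Cellot} M. Cellot, \emph{Graded-fusion 2-categories and quantum homotopy invariants of 4-manifolds}, arXiv:2608.20959.

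\bibitem[CKY]{CKY} L. Crane, L. H. Kauffman, and D. N. Yetter, \emph{State-sum invariants of 4-manifolds}, J. Knot Theory Ramifications 6 (1997), 177--234.

\bibitem[Cu]{Cui} S. X. Cui, \emph{Four dimensional topological quantum field theories from $G$-crossed braided categories}, Quantum Topol. 10 (2019), 593--676.

\bibitem[DPY]{DPY} A. L. Dougherty, H. Park, and D. N. Yetter, \emph{On 2-dimensional Dijkgraaf--Witten theory with defects}, arXiv:1507.00941.

\bibitem[DR]{DR} C. L. Douglas and D. J. Reutter, \emph{Fusion 2-categories and a state-sum invariant for 4-manifolds}, arXiv:1812.11933.

\bibitem[ENO]{ENO} P. Etingof, D. Nikshych, and V. Ostrik, \emph{On fusion categories}, Ann. of Math. 162 (2005), 581--642.

\bibitem[LW]{LW} M. A. Levin and X.-G. Wen, \emph{String-net condensation: a physical mechanism for topological phases}, Phys. Rev. B 71 (2005), 045110.

\bibitem[Li]{Lickorish} W. B. R. Lickorish, \emph{Simplicial moves on complexes and manifolds}, Geom. Topol. Monogr. 2 (1999), 299--320.

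\bibitem[Ma]{Mackaay} M. Mackaay, \emph{Spherical 2-categories and 4-manifold invariants}, Adv. Math. 143 (1999), 288--348.

\bibitem[Ne]{Newman} M. H. A. Newman, \emph{On the foundations of combinatorial analysis situs}, Proc. Royal Acad. Amsterdam 29 (1926), 610--641.

\bibitem[Se]{Selinger} P. Selinger, \emph{A survey of graphical languages for monoidal categories}, in New Structures for Physics, Lecture Notes in Phys. 813, Springer, 2011, 289--355.

\bibitem[TVi]{TVi} V. Turaev and A. Virelizier, \emph{Monoidal Categories and Topological Field Theory}, Progr. Math. 322, Birkh\"auser, 2017.

\bibitem[TV]{TV} V. G. Turaev and O. Y. Viro, \emph{State sum invariants of 3-manifolds and quantum $6j$-symbols}, Topology 31 (1992), 865--902.

\bibitem[Wa]{Walker} K. Walker, \emph{A universal state sum}, arXiv:2104.02101.

\end{thebibliography}

\end{document}
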